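\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=24mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\tr}{{\rm tr}}
\newcommand{\mC}{\mathbb C}
\newcommand{\Mat}{{\rm Mat}(N,\mathbb C)}
\newcommand{\Rs}{R^{\rm sd}}
\newcommand{\Rd}{R^{\rm dyn}}
\newcommand{\res}{\mathop{\rm Res}\limits}
\newcommand{\pf}{\noindent\underline{\em Proof.}\ }
\newtheorem{predl}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theor}{Theorem}

\begin{document}

\begin{center}
{\Large\bf Higher rank 11-vertex $R$-matrix from a two-term formula:}

\vspace{3mm}

{\Large\bf a short proof of IRF-Vertex relations and Yang-Baxter equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
Atalikov and Zotov proved that a gauge transformation turns the rational semi-dynamical
${\rm GL}_N$ $R$-matrix into an $R$-matrix of vertex type, which depends on the difference of spectral
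parameters and solves the quantum and associative Yang-Baxter equations. We give a short self-contained proof.
The vertex $R$-matrix is defined by a two-term formula, as a Shibukawa-Ueno operator restricted to
polynomials spanned by $1,x,\dots,x^{N-2},x^N$ in each variable. The IRF-Vertex relations are the values of
this formula at special points, and the Yang-Baxter equations reduce to one scalar identity.
We also obtain a generating function for the matrix elements.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\paragraph{Yang-Baxter equations.} Fix $N\geq2$. Let $e_i$ be the standard basis of $\mC^N$, let $E_{ij}$ be the
matrix units, and let $P_{12}=\sum_{i,j}E_{ij}\otimes E_{ji}$. We write $z_{ab}=z_a-z_b$, and likewise for other variables.
For a function $R_{12}^\hbar(z)$ with values in $\Mat^{\otimes2}$, the symbol $R^\hbar_{ab}$ means
$R^\hbar(z_{ab})$ acting in the tensor components $a$ and $b$. Such a function is a quantum $R$-matrix of vertex type if
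\begin{equation}\label{qybe}
R_{12}^\hbar R_{13}^\hbar R_{23}^\hbar=R_{23}^\hbar R_{13}^\hbar R_{12}^\hbar\,.
\end{equation}
We also consider the associative Yang-Baxter equation \cite{FK,Pol}
\begin{equation}\label{aybe}
R^{\hbar}_{12}R^{\eta}_{23}=R^{\eta}_{13}R^{\hbar-\eta}_{12}+R^{\eta-\hbar}_{23}R^{\hbar}_{13}\,.
\end{equation}
All equalities in this paper are identities between rational functions of the parameters.

\paragraph{Further properties.} The $R$-matrix studied here is unitary in the normalization
\begin{equation}\label{unit}
R_{12}^\hbar(z)R_{21}^\hbar(-z)=\Big(\frac1{\hbar^2}-\frac1{z^2}\Big)1_N\otimes1_N\,.
\end{equation}
It is skew-symmetric and has a symmetry exchanging its two arguments:
\begin{equation}\label{sym}
R_{12}^\hbar(z)=-R_{21}^{-\hbar}(-z)\,,\qquad R_{12}^\hbar(z)P_{12}=R_{12}^{\,z}(\hbar)\,.
\end{equation}
Its poles are simple, with
\begin{equation}\label{resid}
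\res_{\hbar=0}R_{12}^\hbar(z)=1_N\otimes1_N\,,\qquad \res_{z=0}R_{12}^\hbar(z)=P_{12}\,.
\end{equation}

\paragraph{The 11-vertex $R$-matrix.} For $N=2$ it is Cherednik's deformation \cite{Ch} of Yang's $R$-matrix:
\begin{equation}\label{11v}
R_{12}^{\hbar}(z)=\begin{pmatrix}
1/\hbar+1/z&0&0&0\\
-z-\hbar&1/\hbar&1/z&0\\
-z-\hbar&1/z&1/\hbar&0\\
-z^3-\hbar^3-2z^2\hbar-2z\hbar^2&z+\hbar&z+\hbar&1/\hbar+1/z
\end{pmatrix}.
\end{equation}
Smirnov \cite{Sm} obtained this matrix, and an algorithm for higher ranks, by degenerating the elliptic $R$-matrices.
Levin, Olshanetsky and Zotov \cite{LOZ1} extracted a formula for every $N$, consisting of several multiple sums,
from the Lax matrix of the Ruijsenaars-Schneider model.

\paragraph{IRF-Vertex relations.} Let $q=(q_1,\dots,q_N)$ be dynamical parameters. Take the matrix $g(z,q)$ given by (\ref{g}) below
and the rational semi-dynamical $R$-matrix (\ref{Rs}). The main theorem of Atalikov and Zotov
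\cite[Theorem 2]{AZ} states that
\begin{equation}\label{irfs}
g_2(z_2,q)\,g_1(z_1+\hbar,q)\,\Rs_{12}(\hbar,z_1,z_2|\,q)\,g_2^{-1}(z_2+\hbar,q)\,g_1^{-1}(z_1,q)
\end{equation}
does not depend on $q$, depends on $z_1,z_2$ only through $z_{12}$, and solves (\ref{qybe}).
Here $g_1=g\otimes1_N$ and $g_2=1_N\otimes g$.
They also prove (\ref{aybe})--(\ref{resid}) for (\ref{irfs}) and identify it with the $R$-matrix of \cite{LOZ1}.
By \cite[Theorem 1]{AZ} it equals
\begin{equation}\label{irfd}
g_2(z_2,q)\,g_1(z_1,q-\hbar^{(2)})\,\Rd_{12}(\hbar,z_{12}|\,q)\,g_2^{-1}(z_2,q-\hbar^{(1)})\,g_1^{-1}(z_1,q)\,,
\end{equation}
where $\Rd$ is the dynamical $R$-matrix (\ref{Rd}) and
$$
g_1(z,q-\hbar^{(2)})=\sum_j g(z,q-N\hbar e_j)\otimes E_{jj}\,,\qquad
g_2(z,q-\hbar^{(1)})=\sum_j E_{jj}\otimes g(z,q-N\hbar e_j)\,.
$$

The proof in \cite{AZ} differentiates (\ref{irfs}) along each $q_n$ and along $z_1+z_2$. It then transfers the Yang-Baxter equations
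from $\Rs$. The vanishing of the two derivatives and the cubic equation for $\Rs$ are matrix identities,
left there to direct calculation. The elliptic version of (\ref{irfs}) was derived in \cite{SeZ} from the elliptic
IRF-Vertex correspondence and the twist of \cite{ACF}. We know of no other proof in the rational case.

\paragraph{$R$-operators.} Shibukawa and Ueno \cite{SU} solved (\ref{qybe}) by two-term operators acting on functions.
Felder and Pasquier \cite{FP} recovered Belavin's $R$-matrix by shifting the arguments of the elliptic operator and
restricting it to theta functions. Shibukawa \cite{Sh} derived the elliptic IRF-Vertex correspondence from this operator.
That the operators also satisfy (\ref{aybe}) was shown in \cite{MMZ1}, see also \cite{MMZ2}.

The closest construction to ours is due to Endelman and Hodges \cite[Section 4.3]{EH}. They restrict a two-parameter
family of shifted rational operators to the translation invariant space spanned by $1,x,\dots,x^{N-1}$, and
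obtain $R$-matrices of Jordanian type. For constant $R$-matrices of Cremmer-Gervais type, related generating functions
and changes of basis appear in \cite{H,OP}.

\paragraph{Purpose of the paper.} We reprove the results of \cite{AZ} listed above by the method of Felder and Pasquier.
The method and the operator come from the papers just cited. We add two observations, which we have not found in the literature.
First, one member of the rational family also restricts to the span of $1,x,\dots,x^{N-2},x^N$, although this space is not
translation invariant. Second, $\Rs$ is the matrix of this restriction in interpolation bases.
Its terms with poles at $z_2=0$ and $z_1=-\hbar$ appear when a divided difference becomes a derivative.

We therefore start from a matrix that contains neither $q$ nor $z_1+z_2$. We need neither the entries of $g^{-1}$
nor any Yang-Baxter equation for $\Rs$ or $\Rd$. No result is quoted without proof.
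Section 2 contains an interpolation formula. In Section 3 we define the $R$-matrix and prove the IRF-Vertex relations.
Section 4 treats (\ref{qybe})--(\ref{resid}) and ends with the main theorem.
Sections \ref{sdyn} and \ref{sold} cover the companion results of \cite{AZ} and are not used in Section 4.

\section{Transformation matrix and interpolation}

Let $q_1,\dots,q_N$ be distinct, and put
\begin{equation}\label{v}
\bar q_j=q_j-\frac1N\sum_{k=1}^Nq_k\,,\qquad p(x)=\prod_{k=1}^N(x-\bar q_k)\,,\qquad
v(x)=(1,x,\dots,x^{N-2},x^N)^T\,.
\end{equation}
The matrix $g(z,q)$ of \cite{AASZ,AZ} has the columns
\begin{equation}\label{g}
\gamma_j(z)=g(z,q)\,e_j=\frac{v(z+\bar q_j)}{D_j}\,,\qquad D_j=\prod_{k:k\neq j}q_{jk}=p'(\bar q_j)\,.
\end{equation}
Since $v$ has no component $x^{N-1}$, for fixed $c$ we have
\begin{equation}\label{asym}
v(x+c)=(x^N+Nc\,x^{N-1})\,e_N+O(x^{N-2})\,,\qquad x\to\infty\,.
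\end{equation}
The next lemma is a form of the factorization property in \cite[Section 2]{AZ}.

\begin{lemma}
For $z\neq0$,
\begin{equation}\label{int}
v(z+x)=p(x)\sum_{i=1}^N\Big(\frac1{Nz}+\frac1{x-\bar q_i}\Big)\gamma_i(z)\,.
\end{equation}
\end{lemma}

\pf Partial fractions in $x$ give $v(z+x)/p(x)=e_N+\sum_i\gamma_i(z)/(x-\bar q_i)$.
Compare the coefficients of $1/x$ at infinity, using (\ref{asym}) and $p(x)=x^N+O(x^{N-2})$.
The result is $Nz\,e_N=\sum_i\gamma_i(z)$, which eliminates $e_N$. $\blacksquare$

\medskip
The values of $v$ span $\mC^N$, so (\ref{int}) shows that $g(z,q)$ is invertible for $z\neq0$. Set
\begin{equation}\label{Phi}
\Phi(z,x)=\frac1z+\frac Nx=-\Phi(-z,-x)\,.
\end{equation}
The derivative of (\ref{int}) at $x=\bar q_j$ reads
\begin{equation}\label{der}
\frac{N}{D_j}\,v'(z+\bar q_j)=\Big(\frac1z+c_j\Big)\gamma_j(z)+\sum_{i:i\neq j}\Phi(z,q_{ji})\,\gamma_i(z)\,,
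\qquad c_j=\sum_{k:k\neq j}\frac N{q_{jk}}\,.
\end{equation}

\section{Vertex $R$-matrix and IRF-Vertex relations}

\subsection{Two-term formula}

\begin{predl}\label{pdef}
There is a unique matrix $R_{12}^\hbar(z)\in\Mat^{\otimes2}$, independent of $x$ and $y$, such that
\begin{equation}\label{def}
R_{12}^\hbar(z)\,v(x)\otimes v(y)=\Big(\frac1\hbar-\frac Nw\Big)\,v(x+\hbar)\otimes v(y-\hbar)
+\Big(\frac1z+\frac Nw\Big)\,v(y+z)\otimes v(x-z)\,,
\end{equation}
where $w=x-y+\hbar-z$.
\end{predl}

\pf The components of $v(x)\otimes v(y)$ are the monomials $x^my^n$ with $m,n\in\{0,\dots,N-2,N\}$.
They are linearly independent, which gives uniqueness. For existence we must show that the right side of (\ref{def})
is a combination of these monomials.

At $w=0$ the two tensors on the right coincide. Hence the pole cancels, and the right side is a polynomial in $x,y$.
By (\ref{asym}), for $c\neq0$,
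$$
\Big(\frac1c-\frac Nt+O(t^{-2})\Big)\,v(t+c)=\frac{t^N}{c}\,e_N+O(t^{N-2})\,,\qquad t\to\infty\,.
$$
Up to an overall sign, this applies to both terms of (\ref{def}). For $t=x$ take $c=\hbar$ and $c=-z$ respectively,
and for $t=y$ take $c=-\hbar$ and $c=z$. So in each variable the polynomial has degree at most $N$ and no term of degree $N-1$.
$\blacksquare$

\medskip
From now on $R_{12}^\hbar(z)$ denotes this matrix. Put $z=z_{12}$ and replace $x,y$ by $z_1+x$, $z_2+\hbar+y$.
Then $w$ becomes $x-y$, and (\ref{def}) takes the form
\begin{equation}\label{key}
\begin{aligned}
R_{12}^\hbar\,v(z_1+x)\otimes v(z_2+\hbar+y)={}&\Phi(\hbar,y-x)\,v(z_1+\hbar+x)\otimes v(z_2+y)\\
&+\Phi(z_{12},x-y)\,v(z_1+\hbar+y)\otimes v(z_2+x)\,.
\end{aligned}
\end{equation}

\subsection{Semi-dynamical $R$-matrix}

In the normalization of \cite{AZ}, the rational Arutyunov-Chekhov-Frolov $R$-matrix \cite{ACF} is
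\begin{equation}\label{Rs}
\begin{aligned}
\Rs_{12}(\hbar,z_1,z_2|\,q)={}&\sum_{i\neq j}\Big(\Phi(\hbar,q_{ji})\,E_{ii}\otimes E_{jj}
+\Phi(z_{12},q_{ij})\,E_{ji}\otimes E_{ij}\Big)\\
&+\sum_{i\neq j}\Big(\Phi(z_2,q_{ji})\,E_{jj}\otimes E_{ij}-\Phi(z_1+\hbar,q_{ji})\,E_{ij}\otimes E_{jj}\Big)\\
&+\Big(\frac1\hbar+\frac1{z_{12}}+\frac1{z_2}-\frac1{z_1+\hbar}\Big)\sum_jE_{jj}\otimes E_{jj}\,.
\end{aligned}
\end{equation}

\begin{predl}\label{psd}
Expression (\ref{irfs}) equals $R_{12}^\hbar(z_1-z_2)$.
\end{predl}

\pf We check $R_{12}^\hbar\,g_1(z_1,q)g_2(z_2+\hbar,q)=g_1(z_1+\hbar,q)g_2(z_2,q)\,\Rs_{12}$ on each $e_i\otimes e_j$.
Let $G_{ij}=\gamma_i(z_1+\hbar)\otimes\gamma_j(z_2)$ be the columns of $g_1(z_1+\hbar,q)g_2(z_2,q)$.

For $i\neq j$ put $x=\bar q_i$, $y=\bar q_j$ in (\ref{key}) and divide by $D_iD_j$:
\begin{equation}\label{off}
R_{12}^\hbar\,\gamma_i(z_1)\otimes\gamma_j(z_2+\hbar)=\Phi(\hbar,q_{ji})\,G_{ij}+\Phi(z_{12},q_{ij})\,G_{ji}\,.
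\end{equation}
This is the first line of (\ref{Rs}). For $i=j$ put $x=\bar q_j$, let $y\to\bar q_j$ and divide by $D_j^2$:
$$
\begin{aligned}
R_{12}^\hbar\,\gamma_j(z_1)\otimes\gamma_j(z_2+\hbar)=\Big(\frac1\hbar+\frac1{z_{12}}\Big)G_{jj}
&+\gamma_j(z_1+\hbar)\otimes\frac N{D_j}v'(z_2+\bar q_j)\\
&-\frac N{D_j}v'(z_1+\hbar+\bar q_j)\otimes\gamma_j(z_2)\,.
\end{aligned}
$$
Insert (\ref{der}). The two terms with $c_j$ cancel, and the right side becomes
$$
\Big(\frac1\hbar+\frac1{z_{12}}+\frac1{z_2}-\frac1{z_1+\hbar}\Big)G_{jj}
+\sum_{i:i\neq j}\Big(\Phi(z_2,q_{ji})\,G_{ji}-\Phi(z_1+\hbar,q_{ji})\,G_{ij}\Big)\,.
$$
These are the other two lines of (\ref{Rs}). $\blacksquare$

\subsection{Dynamical $R$-matrix and the twist}\label{sdyn}

The rational dynamical $R$-matrix is
\begin{equation}\label{Rd}
\Rd_{12}(\hbar,z|\,q)=\sum_{i\neq j}\Big(\Phi(\hbar,q_{ij})\,E_{ii}\otimes E_{jj}+\Phi(z,q_{ij})\,E_{ji}\otimes E_{ij}\Big)
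+\Big(\frac1\hbar+\frac1z\Big)\sum_jE_{jj}\otimes E_{jj}\,.
\end{equation}
Let $\gamma_i^j(z)$ be the $i$-th column of $g(z,q-N\hbar e_j)$. This shift of $q$ sends $\bar q_i$ to
$\bar q_i+\hbar-N\hbar\delta_{ij}$, so (\ref{g}) gives
\begin{equation}\label{shift}
\gamma_i^j(z)=\frac{\gamma_i(z+\hbar)}{\hbar\,\Phi(\hbar,q_{ij})}\quad(i\neq j)\,,\qquad
\gamma_j^j(z)=\frac{v(z+\hbar+\bar q_j-N\hbar)}{\prod_{k:k\neq j}(q_{jk}-N\hbar)}\,.
\end{equation}

\begin{predl}\label{pdyn}
Expression (\ref{irfd}) equals $R_{12}^\hbar(z_1-z_2)$.
\end{predl}

\pf The matrix $g_1(z_1,q)g_2(z_2,q-\hbar^{(1)})$ sends $e_i\otimes e_j$ to $\gamma_i(z_1)\otimes\gamma_j^i(z_2)$.
The matrix $g_2(z_2,q)g_1(z_1,q-\hbar^{(2)})$ sends it to $H_{ij}=\gamma_i^j(z_1)\otimes\gamma_j(z_2)$.
For $i\neq j$ we have $G_{ij}=\hbar\,\Phi(\hbar,q_{ij})H_{ij}$, so dividing (\ref{off}) by $\hbar\,\Phi(\hbar,q_{ji})$ yields
$$
R_{12}^\hbar\,\gamma_i(z_1)\otimes\gamma_j^i(z_2)=\Phi(\hbar,q_{ij})\,H_{ij}+\Phi(z_{12},q_{ij})\,H_{ji}\,.
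$$
For $i=j$ put $x=\bar q_j$, $y=\bar q_j-N\hbar$ in (\ref{key}). The first term vanishes, and
$$
R_{12}^\hbar\,\gamma_j(z_1)\otimes\gamma_j^j(z_2)=\Big(\frac1\hbar+\frac1{z_{12}}\Big)H_{jj}\,.
$$
The coefficients are those of (\ref{Rd}). $\blacksquare$

\medskip
The two relations together give \cite[Theorem 1]{AZ}.

\begin{theor}
Let $F_{12}(\hbar,z|\,q)=g_1^{-1}(z+\hbar,q)\,g_1(z,q-\hbar^{(2)})$. Then
\begin{equation}\label{twist}
\Rs_{12}(\hbar,z_1,z_2|\,q)=F_{12}(\hbar,z_1|\,q)\,\Rd_{12}(\hbar,z_{12}|\,q)\,F_{21}^{-1}(\hbar,z_2|\,q)\,,
\end{equation}
and
\begin{align*}
F_{12}(\hbar,z|\,q)&=\sum_{i\neq j}\frac{q_{ij}}{q_{ij}+N\hbar}\,E_{ii}\otimes E_{jj}
+\hbar\sum_{i,j}\Big(\frac N{q_{ij}+N\hbar}-\frac1{z+\hbar}\Big)E_{ij}\otimes E_{jj}\,,\\
F^{-1}_{12}(\hbar,z|\,q)&=\hbar\sum_{i\neq j}\Big(\Phi(\hbar,q_{ij})\,E_{ii}+\Phi(z,q_{ji})\,E_{ij}\Big)\otimes E_{jj}
+\Big(1+\frac\hbar z\Big)\sum_jE_{jj}\otimes E_{jj}\,.
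\end{align*}
\end{theor}

\pf Relation (\ref{twist}) is the equality of (\ref{irfs}) and (\ref{irfd}). The matrix multiplying $E_{jj}$ in $F_{12}$
expands the vectors $\gamma^j_i(z)$ in the basis $\gamma_i(z+\hbar)$, and the one in $F_{12}^{-1}$ does the reverse.
Their columns with $i\neq j$ are given by (\ref{shift}). The $j$-th column for $F_{12}$ is (\ref{int}) with $z+\hbar$
in place of $z$, at $x=\bar q_j-N\hbar$. The $j$-th column for $F_{12}^{-1}$ is (\ref{int}) written for the parameters
$q-N\hbar e_j$, at $x=\bar q_j+\hbar$. $\blacksquare$

\subsection{Comparison with the $R$-matrix of the relativistic top}\label{sold}

As in \cite[Section 3.3]{AZ}, we define the $R$-matrix of \cite{LOZ1} by the relation from which it was computed.
It is the matrix $\tilde R_{12}^\hbar(z)$, independent of $q$ and of the diagonal matrix $\Lambda$, for which
\begin{equation}\label{top}
\tr_2\big(\tilde R_{12}^\hbar(z)\,(1_N\otimes S)\big)=g(z+\hbar,q)\,\Lambda\,g^{-1}(z,q)\,,\qquad
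S=g(\hbar,q)\,\Lambda\,\res_{u=0}g^{-1}(u,q)\,.
\end{equation}

\begin{predl}
The matrix $R_{12}^\hbar(z)$ is the unique solution of (\ref{top}).
\end{predl}

\pf By linearity take $\Lambda=E_{jj}$. Since $p$ has no term $x^{N-1}$, we have $p(x)=\pi v(x)$ for a row vector $\pi$.
Formula (\ref{int}), with $z=u$ and $x-u$ in place of $x$, shows that the residue of $g^{-1}(u,q)v(x)$ at $u=0$ is
$p(x)\sum_ie_i/N$. Therefore $S=\gamma_j(\hbar)\pi/N$.
Apply $1_N\otimes\pi$ to (\ref{key}) with $z_1=z$, $z_2=0$, $y=\bar q_j$. The first term drops out because $p(\bar q_j)=0$, so
$$
\tr_2\big(R_{12}^\hbar(z)\,(1_N\otimes S)\big)\,v(z+x)=\frac1N\,\Phi(z,x-\bar q_j)\,p(x)\,\gamma_j(z+\hbar)\,.
$$
Letting $x\to\bar q_i$, we see that the partial trace sends $\gamma_i(z)$ to $\delta_{ij}\gamma_j(z+\hbar)$. This is (\ref{top}).

For each $q$ the vectors $\gamma_j(\hbar)$ form a basis. As $q$ varies, $\pi$ runs over a dense set of rows with last entry $1$.
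Hence the matrices $S$ span $\Mat$, and the solution is unique. $\blacksquare$

\section{Yang-Baxter equations and other properties}

\subsection{Symmetries and residues}

\begin{predl}\label{psym}
The matrix $R_{12}^\hbar(z)$ satisfies (\ref{sym}). The difference $R_{12}^\hbar(z)-1_N\otimes1_N/\hbar-P_{12}/z$
is a polynomial in $z$ and $\hbar$, so (\ref{resid}) holds.
\end{predl}

\pf Each of the substitutions $(x,y,\hbar,z)\to(y,x,-\hbar,-z)$ and $(x,y,\hbar,z)\to(y,x,z,\hbar)$ changes the sign of $w$.
The first multiplies the right side of (\ref{def}) by $-P_{12}$, and the second interchanges its two terms.
Thus $R_{12}^{-\hbar}(-z)P_{12}=-P_{12}R_{12}^\hbar(z)$ and $R_{12}^{\,z}(\hbar)P_{12}=R_{12}^\hbar(z)$, which is (\ref{sym}).
Since the pole at $w=0$ cancels, the right side of (\ref{def}) differs from
$v(x)\otimes v(y)/\hbar+v(y)\otimes v(x)/z$ by a polynomial in $x,y,z,\hbar$. $\blacksquare$

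\subsection{Unitarity}

Let $s_{ab}$ act on rational functions of $x_1,x_2,x_3$ by exchanging $x_a$ and $x_b$. The rational Shibukawa-Ueno operators are
\begin{equation}\label{U}
U_{ab}^\hbar=\Phi(\hbar,x_{ba})+\Phi(z_{ab},x_{ab})\,s_{ab}\,.
\end{equation}
They act on vector-valued functions componentwise, so they commute with all the matrices $R^\eta_{cd}$. Put
$$
\Psi(u_1,u_2,u_3)=v(z_1+u_1+x_1)\otimes v(z_2+u_2+x_2)\otimes v(z_3+u_3+x_3)\,.
$$
The values of $\Psi(u)$ span $(\mC^N)^{\otimes3}$ as $x_1,x_2,x_3$ vary. Hence a matrix identity may be checked on $\Psi(u)$
for any one $u$. Formula (\ref{key}), with $z_a+u_a$ and $z_b+u_a$ in place of $z_1$ and $z_2$, says
\begin{equation}\label{rule}
R_{ab}^{u_b-u_a}\,\Psi(u)=U_{ab}^{u_b-u_a}\,\Psi(u')\,,
\end{equation}
where $u'$ is $u$ with the entries $u_a$ and $u_b$ exchanged.

\begin{predl}\label{punit}
The matrix $R_{12}^\hbar(z)$ satisfies (\ref{unit}).
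\end{predl}

\pf By (\ref{rule}),
$$
R_{12}^\hbar R_{12}^{-\hbar}\,\Psi(\hbar,0,0)=U_{12}^{-\hbar}R_{12}^\hbar\,\Psi(0,\hbar,0)
=U_{12}^{-\hbar}U_{12}^\hbar\,\Psi(\hbar,0,0)\,.
$$
Write $U_{12}^{\pm\hbar}=\pm1/\hbar+s_{12}/z_{12}-N\Delta$ with $\Delta=x_{12}^{-1}(1-s_{12})$.
Since $\Delta^2=0$ and $s_{12}\Delta=\Delta=-\Delta s_{12}$, we get $U_{12}^{-\hbar}U_{12}^\hbar=1/z_{12}^2-1/\hbar^2$.
It remains to use $R_{12}^{-\hbar}=-R_{21}^\hbar$. $\blacksquare$

\subsection{Associative and quantum equations}

We need the rational Fay identity
\begin{equation}\label{fay}
\Phi(a,x)\Phi(b,y)=\Phi(a-b,x)\Phi(b,x+y)+\Phi(b-a,y)\Phi(a,x+y)\,.
\end{equation}
It holds because the right side expands to
$\frac1{a-b}\big(\frac1b-\frac1a\big)+\frac N{bx}+\frac N{ay}+\frac{N^2}{x+y}\big(\frac1x+\frac1y\big)$.

\begin{predl}\label{paybe}
The matrix $R_{12}^\hbar(z)$ satisfies the associative Yang-Baxter equation (\ref{aybe}).
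\end{predl}

\pf Apply the three terms of (\ref{aybe}) to $\Psi(\eta,\hbar,\hbar+\eta)$; this choice of shifts is taken from \cite{SeZ}.
In each term (\ref{rule}) can be used twice. The intermediate arguments of $\Psi$ are, respectively,
$$
(\eta,\hbar+\eta,\hbar)\,,\qquad(\hbar,\eta,\hbar+\eta)\,,\qquad(\hbar+\eta,\hbar,\eta)\,,
$$
and the final argument is $(\hbar+\eta,\eta,\hbar)$ in all three cases. As in the previous proof, the order of the factors
is reversed. So it suffices to show
\begin{equation}\label{aU}
U_{23}^\eta U_{12}^\hbar=U_{12}^{\hbar-\eta}U_{13}^\eta+U_{13}^\hbar U_{23}^{\eta-\hbar}\,,
\end{equation}
which is a rational form of the operator identity in \cite{MMZ1}. Move the permutations to the right and put
$\sigma=s_{23}s_{12}=s_{12}s_{13}=s_{13}s_{23}$. The table lists all the coefficients:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&U_{23}^\eta U_{12}^\hbar&U_{12}^{\hbar-\eta}U_{13}^\eta&U_{13}^\hbar U_{23}^{\eta-\hbar}\\ \hline
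s_{12}&\Phi(\eta,x_{32})\Phi(z_{12},x_{12})&\Phi(z_{12},x_{12})\Phi(\eta,x_{32})&0\\
s_{23}&\Phi(z_{23},x_{23})\Phi(\hbar,x_{31})&0&\Phi(\hbar,x_{31})\Phi(z_{23},x_{23})\\
s_{13}&0&\Phi(\hbar-\eta,x_{21})\Phi(z_{13},x_{13})&\Phi(z_{13},x_{13})\Phi(\eta-\hbar,x_{12})\\
1&\Phi(\eta,x_{32})\Phi(\hbar,x_{21})&\Phi(\hbar-\eta,x_{21})\Phi(\eta,x_{31})&\Phi(\hbar,x_{31})\Phi(\eta-\hbar,x_{32})\\
\sigma&\Phi(z_{23},x_{23})\Phi(z_{12},x_{13})&\Phi(z_{12},x_{12})\Phi(z_{13},x_{23})&\Phi(z_{13},x_{13})\Phi(z_{23},x_{21})
\end{array}
$$
In each row the first coefficient is the sum of the other two. For $s_{12}$ and $s_{23}$ this is immediate,
and for $s_{13}$ it is (\ref{Phi}). For $1$ it is (\ref{fay}) with $(a,x,b,y)=(\hbar,x_{21},\eta,x_{32})$.
For $\sigma$ it is (\ref{fay}) with $(a,x,b,y)=(z_{13},x_{23},z_{12},x_{12})$, together with (\ref{Phi}). $\blacksquare$

\begin{predl}\label{pqybe}
The matrix $R_{12}^\hbar(z)$ satisfies the quantum Yang-Baxter equation (\ref{qybe}).
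\end{predl}

\pf We repeat the argument of \cite{LOZ2}. Write (\ref{aybe}) with the parameters $(2\hbar,\hbar)$ in place of $(\hbar,\eta)$,
and then once more with the labels $2$ and $3$ exchanged. By skew-symmetry these equations read
$$
R_{13}^\hbar R_{12}^\hbar=R_{12}^{2\hbar}R_{23}^\hbar+R_{32}^\hbar R_{13}^{2\hbar}\,,\qquad
R_{12}^\hbar R_{13}^\hbar=R_{13}^{2\hbar}R_{32}^\hbar+R_{23}^\hbar R_{12}^{2\hbar}\,.
$$
Multiply the first by $R_{23}^\hbar$ on the left and the second by $R_{23}^\hbar$ on the right. By unitarity both right sides become
$R_{23}^\hbar R_{12}^{2\hbar}R_{23}^\hbar+(\hbar^{-2}-z_{23}^{-2})R_{13}^{2\hbar}$. $\blacksquare$

\medskip
Propositions \ref{psd} and \ref{psym}--\ref{pqybe} prove the main theorem, which contains Theorem 2 and
Propositions 4.1--4.4 of \cite{AZ}.

\begin{theor}
For every $N\geq2$, expression (\ref{irfs}) equals the matrix $R_{12}^\hbar(z_1-z_2)$ defined by (\ref{def}).
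In particular, it is independent of $q$ and involves $z_1,z_2$ only through their difference.
It solves the quantum and associative Yang-Baxter equations (\ref{qybe}), (\ref{aybe}) and has the properties
(\ref{unit})--(\ref{resid}).
\end{theor}

\section{Appendix: Matrix elements}
\def\theequation{A.\arabic{equation}}

Let $\varrho(a)=a-1$ for $a<N$ and $\varrho(N)=N$. Write $R_{12}^\hbar(z)=\sum R_{ab,cd}\,E_{ab}\otimes E_{cd}$.
In components, (\ref{def}) is the generating function
\begin{equation}\label{gen}
\sum_{b,d=1}^NR_{ab,cd}\,x^{\varrho(b)}y^{\varrho(d)}=\frac A\hbar+\frac Bz-N\,\frac{A-B}{x-y+\hbar-z}\,,
\end{equation}
where $A=(x+\hbar)^{\varrho(a)}(y-\hbar)^{\varrho(c)}$ and $B=(y+z)^{\varrho(a)}(x-z)^{\varrho(c)}$.

\paragraph{Example.} For $N=2$ the right side of (\ref{gen}) is
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll}
(a,c)=(1,1):&1/\hbar+1/z\,,\\
(a,c)=(1,2):&-z-\hbar+y^2/\hbar+x^2/z\,,\\
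(a,c)=(2,1):&-z-\hbar+y^2/z+x^2/\hbar\,,\\
(a,c)=(2,2):&-z^3-\hbar^3-2z^2\hbar-2z\hbar^2+(z+\hbar)(y^2+x^2)+(1/\hbar+1/z)\,x^2y^2\,.
\end{array}
$$
The coefficients of $1,y^2,x^2,x^2y^2$ form the rows of the 11-vertex $R$-matrix (\ref{11v}).

\end{document}
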